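\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage[numbers]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\B}{\mathbb{B}^d}
\newcommand{\X}{\mathcal{X}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\err}{\mathcal{E}}
\newcommand{\fh}{\widehat{f}}
\newcommand{\Ot}{\widetilde{\mathcal{O}}}
\newcommand{\iso}{\textnormal{iso}}
\newcommand{\KL}{\textnormal{KL}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Minimax regret for the monotone single index bandit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the generalized linear bandit with an unknown link: an action $x\in\R^d$ has mean reward $g(x^\top u_\star)$, where neither the vector $u_\star$ nor the non-decreasing function $g$ is given. Existing $\sqrt T$ regret bounds for this model require actions drawn from a known density, restrict the shape of the action set or of the link, or grow polynomially with the number of actions. Our main result is that regret $\Ot(\rho d\sqrt T)$ is attainable on arbitrary, adversarially chosen action sets, where $\rho$ bounds the ratio between slopes of the link. The adversary may even choose a new link in every round. For $d\gtrsim\log T$ we prove a matching lower bound, which holds for a fixed and known link. In the worst case, therefore, not knowing the link costs only logarithmic factors. The proof turns a level-set centering argument from isotonic regression into an experimental design. The general algorithm needs time exponential in $d$. For a fixed link we give polynomial-time algorithms, with regret $\Ot(\rho(d+\rho^2)\sqrt T)$ on any fixed finite action set and $\Ot(\rho^{3/2}(d\sqrt T+\sqrt d\,T^{2/3}))$ on changing action sets.
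\end{abstract}

\section{Introduction}
In a generalized linear bandit, a learner repeatedly picks an action $X_t$ from a set $\X_t\subset\R^d$ and collects a reward $Y_t$ satisfying
\begin{equation}\label{eqn:glb}
\E[Y_t\mid X_t]=g(X_t^\top u_\star),
\end{equation}
for an unknown vector $u_\star$ and a non-decreasing link $g$. The classical theory hands $g$ to the learner. If the slopes of $g$ differ by a factor of at most $\rho$, the regret over $T$ rounds can then be held to $\Ot(\rho d\sqrt T)$ on any action sets \cite{filippi,jun}, where $\Ot$ hides logarithmic factors.

When $g$ is unknown, \eqref{eqn:glb} is a monotone single index model. The best action still maximizes $x^\top u_\star$, so one may hope that the link does not matter. However, the link can only be estimated at a cube-root rate, and an error in the link biases the estimate of $u_\star$ unless the actions happen to be favorably distributed. To our knowledge it has remained open whether regret $\textnormal{poly}(d,\rho)\sqrt T$ is possible on general action sets, even for one fixed set. We show that the rate for a known link is attainable in full.

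Our starting point is the analysis of the SOD-SIM estimator by Dai, Song, Barber and Raskutti \cite{dai}. Its central inequality \cite[Lemma 6]{dai} states that, if $g$ is non-decreasing and $L$-Lipschitz and $\iso_w$ denotes isotonic regression along a vector $w$, then
\begin{equation}\label{eqn:dai}
\langle v,\ g(v)-\iso_w(g(v))\rangle\ \geq\ L^{-1}\norm{g(v)-\iso_w(g(v))}_2^2 .
\end{equation}
The proof splits the data into the level sets of the fit, subtracts a constant from $v$ on each level set, and uses monotonicity term by term. Inside a level set the fitted link is constant and drops out, and the remaining signal is comparable to a linear function of the centered covariates.

We use this observation to decide which actions to play. We cut the action set into thin level sets of a forecast, center each level set, and build one design for all the centered actions together. The centered actions share the same vector $u_\star$, so $\mathcal{O}(d)$ comparisons cover them all. Only $\mathcal{O}(\rho\sqrt d)$ level sets are needed at each dyadic distance from the top of the forecast, however large $T$ is. Three settings illustrate the scope of the result.

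\subsection{Examples}

\subsubsection{Example 1: Mis-specified generalized linear bandits}
A learner who assumes a logistic link, when the true link is different, may settle on the wrong direction. Treating the discrepancy as generic model error does not help, since an error of size $\epsilon$ can cost $\epsilon T\sqrt d$ in regret \cite{lsw}. Our algorithms need no guess of the link.

\subsubsection{Example 2: Drifting baselines and corrupted labels}
Suppose a user responds with probability $\tilde g(x^\top u_\star)$, and responses are recorded with unknown error rates that vary over time. The recorded mean is $a_t+b_t\tilde g(x^\top u_\star)$ for unknown $a_t$ and $b_t\geq0$. The link now changes in every round, but it always has the same slope ratio as $\tilde g$. With $\tilde g$ linear and $b_t$ constant, this is the semiparametric bandit of \cite{greenewald,kws}.

\subsubsection{Example 3: Saturating responses}
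The response to a combination of treatments may be an unknown concave function of the total dose, and may become completely flat. The ratio of the largest slope to the smallest is then infinite. Our condition on the link is one-sided, and every such link satisfies it with $\rho=1$. The available combinations may form a discrete set that varies from one round to the next.

\subsection{Prior work}
With a known link, the rate $\Ot(\rho d\sqrt T)$ is given in \cite{filippi,jun}, and a factor $d\sqrt T$ is necessary already for linear rewards \cite{dani}. For known self-concordant links, $\rho$ can be moved to a lower-order term \cite{faury,kly}. Results that allow an unknown link are of two types.

Results of the first type place a structure on the actions. Kang et al.~\cite{kang} obtain $\Ot(\sqrt T)$ regret for monotone links when actions are drawn independently from a known density, which lets them estimate $u_\star$ through Stein's identity. Their condition on the slopes is milder than ours, so their result and ours are not nested. Dey et al.~\cite{dey} treat non-monotone links with randomly drawn actions, and Ma and Cai \cite{macai} treat finitely many arms with random contexts. Ridge bandits on the Euclidean ball or sphere are studied in \cite{rhjr,rh}. The work closest to ours is that of Lattimore \cite{lattimore}, who proves $\Ot(d\sqrt T)$ regret for losses $g_t(x^\top u_\star)$ with adversarial \emph{convex} $g_t$ on a fixed \emph{convex} set; see also \cite{bls}. We assume neither form of convexity, but our links must be monotone.

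Results of the second type are general-purpose, and pay either for the actions or for the link. Running EXP4 \cite{auer} over a net of index vectors gives $\Ot(\sqrt{d T\max_t|\X_t|})$, and $|\X_t|$ may be exponential in $d$. Methods that estimate the mean reward \cite{eluder,squarecb} pay for the metric entropy of the links. This is of order $1/\epsilon$ at scale $\epsilon$, so the resulting bounds are no better than $T^{2/3}$.

Several of our tools are borrowed. Fitting a single index model by alternating with isotonic regression goes back to the Isotron \cite{kalai,kakade}. Algorithm~\ref{alg:main} is an instance of exploration by optimization \cite{exo,lg}, in a form close to \cite{xuzeevi,lwz}. That framework reduces regret to a one-round quantity, the decision-estimation coefficient \cite{dec}, and our task is to bound this quantity. To do so we combine the level-set argument with inverse gap weighting \cite{abelong,squarecb,zhu} and volumetric spanners \cite{hazan,bmv}. Differences between points of nearly equal value are also used in learning from comparisons \cite{klmz}. Algorithm~\ref{alg:forecast} combines defensive forecasting \cite{vovk} with the second-order perceptron \cite{ccg}, and tests residuals against the inverse link as in \cite{hty}.

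\subsection{Our contributions}
We prove the following.
\begin{itemize}
\item Regret $\Ot(\rho d\sqrt T)$ is attainable when an adaptive adversary chooses both the action set and the link in every round (Theorem~\ref{thm:upper}). The bound does not depend on the number of actions and requires no second derivative of the link.
\item For $d\geq64\log T$, every learner suffers regret of order $\min\{T,\rho d\sqrt T\}$ on an instance with a fixed action set and a known link (Theorem~\ref{thm:lower}). This determines the minimax regret in $\rho$, $d$ and $T$ simultaneously, up to logarithms.
\item For a fixed link and a fixed finite action set, a polynomial-time algorithm attains the minimax rate whenever $\rho\leq\sqrt d$ (Theorem~\ref{thm:fixed}). For changing action sets we obtain a $T^{2/3}$ rate in polynomial time (Theorem~\ref{thm:changing}).
\end{itemize}

\section{Main results}
Let $\B$ be the Euclidean unit ball and fix an unknown $u_\star\in\B$. In round $t$ the environment picks an action set $\X_t\subset\B$ and a link $g_t$. The learner sees $\X_t$, plays $X_t\in\X_t$, and observes $Y_t$. The regret is
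\[
R_T=\E\sum_{t=1}^T\Big(\max_{x\in\X_t}g_t(x^\top u_\star)-g_t(X_t^\top u_\star)\Big).
\]
For $\rho,L\geq1$, let $\G=\G(\rho,L)$ be the set of non-decreasing $L$-Lipschitz functions $g:[-1,1]\to[0,1]$ such that
\begin{equation}\label{eqn:slope}
\frac{g(v_4)-g(v_3)}{v_4-v_3}\leq\rho\cdot\frac{g(v_2)-g(v_1)}{v_2-v_1}\quad\textnormal{whenever } v_1<v_2\leq v_3<v_4 .
\end{equation}
In words, the link may flatten without restriction, but it may steepen by a factor of at most $\rho$. Condition~\eqref{eqn:slope} holds if all slopes lie in $[\kappa,\rho\kappa]$ for some $\kappa>0$, and it holds with $\rho=1$ if $g$ is concave. The set $\G$ is convex.

We assume $T\geq2$ throughout, and $C$ denotes a universal constant that may change between appearances. For a distribution $\pi$ on actions we write $\norm{f}_\pi^2=\sum_x\pi(x)f(x)^2$. Below we describe the general algorithm and its guarantee, then turn to polynomial-time algorithms, and finally prove the main theorem.

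\subsection{Algorithm}
The algorithm keeps weights on a finite set $\U\subset\B$ of candidate index vectors, and never stores an estimate of the link. Let $N=|\U|$ and $\xi=1/(2TN)$. Let $\mathcal{Q}$ be the set of probability vectors on $\U$ whose entries are all at least $\xi$.

A \emph{plan} $P$ for an action set $\X$ consists of a distribution $\pi$ on $\X$, together with new weights $q^{x,y}\in\mathcal{Q}$ for each action $x$ and each outcome $y\in\{0,1\}$. Given the current weights $q\in\mathcal{Q}$, the log-weight that candidate $u$ expects to gain from an action $x$ of mean $\mu$ is
\[
G(x,\mu;u)=\mu\log\frac{q^{x,1}(u)}{q(u)}+(1-\mu)\log\frac{q^{x,0}(u)}{q(u)} .
\]
For a parameter $\gamma\geq1$, we weigh regret against this gain through
\[
\Lambda_q(P;u,g)=\max_{x\in\X}g(x^\top u)-\sum_{x\in\X}\pi(x)\Big[g(x^\top u)+\gamma\,G\big(x,g(x^\top u);u\big)\Big].
\]
Algorithm~\ref{alg:main} uses the plan that makes this quantity smallest in the worst case.

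\begin{algorithm}[t]
\caption{Link-free exploration by optimization}\label{alg:main}
\begin{algorithmic}
\State \textbf{Initialize:} let $q_1$ be uniform on $\U$.
\For{$t=1,\dots,T$}
\State $\bullet$ Find a plan $P_t=(\pi_t,(q_t^{x,y}))$ for $\X_t$ that minimizes $\sup_{u\in\U,\,g\in\G}\Lambda_{q_t}(P;u,g)$.
\State $\bullet$ Play $X_t\sim\pi_t$ and observe $Y_t$.
\State $\bullet$ Set $q_{t+1}=Y_t\,q_t^{X_t,1}+(1-Y_t)\,q_t^{X_t,0}$.
\EndFor
\end{algorithmic}
\end{algorithm}

After the change of variables in Section~\ref{pf:minimax}, the minimization is a convex program in $\mathcal{O}(N|\X_t|)$ variables. For each $u$, the supremum over $g$ is a linear program over isotonic sequences with slope constraints.

\subsection{Regret guarantees for changing links}

\subsubsection{Assumptions}
\paragraph{Assumptions on the signal}
The pair $(\X_t,g_t)$ may depend on $u_\star$ and on all earlier rounds, but is chosen before $X_t$ is drawn. We require only that
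\begin{equation}\label{eqn:signal}
\X_t\subset\B\textnormal{ is finite and nonempty, and } g_t\in\G(\rho,L).
\end{equation}
The learner knows $\rho$, $L$ and $T$. Finiteness is a convenience: replacing a compact action set by a $\frac1{LT}$-net adds at most $1$ to the regret.

\paragraph{Assumptions on the noise}
Let $\F_t$ contain the first $t-1$ rounds together with $(\X_t,g_t)$. We assume
\begin{equation}\label{eqn:noise}
Y_t\in[0,1],\qquad \E[Y_t\mid\F_t,X_t]=g_t(X_t^\top u_\star).
\end{equation}

\subsubsection{Upper bound on the regret}

\begin{theorem}\label{thm:upper}
Assume \eqref{eqn:signal} and \eqref{eqn:noise}, and suppose that $\U$ contains a point within distance $1/(LT)$ of $u_\star$. Let $H=\log(2TN)$ and $\gamma=\max\{1,\rho\sqrt{dT\log_2(T)/H}\}$. Then Algorithm~\ref{alg:main} satisfies
\[
R_T\leq C\rho\sqrt{dTH\log T}.
\]
In particular, taking $\U$ to be a $\frac1{LT}$-net of $\B$ with $N\leq(3LT)^d$ gives
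\[
R_T\leq C\rho\, d\sqrt T\,\log(3LT).
\]
\end{theorem}

The number of actions does not appear, and the Lipschitz constant enters only through a logarithm. The complexity of the class of links does not appear either: the algorithm pays for the entropy of the index vector alone. For instance, if $u_\star$ is known to be $s$-sparse, we can take $N\leq(3dLT)^s$ and obtain $R_T\leq C\rho\sqrt{sdT}\log(3dLT)$. This is the rate known for sparse linear bandits \cite{aps}.

\subsubsection{Lower bound on the regret}

\begin{theorem}\label{thm:lower}
Let $\rho\geq1$ and $d\geq64\log T$, and let $\X_t=\{\pm d^{-1/2}\}^d$ in every round. There is a link $g\in\G(\rho,1)$, with all slopes in an interval $[\kappa,\rho\kappa]$ with $\kappa>0$, for which the following holds. For every learner, even one that knows $g$, there is a $u_\star\in\B$ such that, with Bernoulli rewards and $g_t=g$,
\[
R_T\geq\min\Big\{\frac{T}{16},\ \frac{\rho d\sqrt T}{160}\Big\}.
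\]
\end{theorem}

Together, the two theorems show that for $d\geq64\log T$ the minimax regret is $\min\{T,\rho d\sqrt T\}$ up to logarithmic factors. The answer is the same whether the link is fixed and known or adversarial and hidden. Taking $\rho$ large also shows that a condition such as~\eqref{eqn:slope} cannot be dropped. The construction hides a steep part of the link behind a shallow part, as in the burn-in bounds of \cite{rhjr}. The proof is in Section~\ref{pf:lower}.

\subsection{Regret guarantees in polynomial time}

\subsubsection{Assumptions}
We keep \eqref{eqn:signal} and \eqref{eqn:noise}, and now suppose that the link is fixed and has two-sided slope bounds:
\begin{equation}\label{eqn:fixedlink}
g_t=g_\star\textnormal{ for all }t,\qquad \kappa\leq\frac{g_\star(v')-g_\star(v)}{v'-v}\leq\rho\kappa\ \textnormal{ for all }v<v'.
\end{equation}
Here $\kappa>0$ need not be known. Running time is counted in arithmetic operations.

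\subsubsection{Regret guarantees}

\begin{theorem}\label{thm:fixed}
Assume \eqref{eqn:signal}, \eqref{eqn:noise} and \eqref{eqn:fixedlink}, and suppose $\X_t=\X$ for all $t$. There is an algorithm, running in time polynomial in $|\X|$, $d$, $\rho$ and $T$, for which
\[
R_T\leq C\rho\,(d+\rho^2)\sqrt T\,\log T.
\]
\end{theorem}

\begin{theorem}\label{thm:changing}
Assume \eqref{eqn:signal}, \eqref{eqn:noise} and \eqref{eqn:fixedlink}. There is an algorithm, running in time polynomial in $\max_t|\X_t|$, $d$, $\rho$ and $T$, for which
\[
R_T\leq C\rho^{3/2}\big(d\sqrt T+\sqrt d\,T^{2/3}\big)\log T .
\]
\end{theorem}

Theorem~\ref{thm:fixed} concerns the original setting of \cite{filippi}, with the link withheld, and matches Theorem~\ref{thm:lower} up to a logarithm when $\rho\leq\sqrt d$. Theorem~\ref{thm:changing} falls short of the minimax rate when $T\gg d^3$.

Both algorithms rest on Algorithm~\ref{alg:forecast}, an online second-order relative of SOD-SIM. It takes an interval $I\subseteq[0,1]$ of length $W$ and an integer $K\geq1$. Let $p_0<\dots<p_K$ be equally spaced points that cut $I$ into cells of length $h=W/K$, and let $\phi(p)\in\R^{K+1}$ be the vector of piecewise linear hat functions on these knots. Define
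\[
z(x,p)=(\phi(p),-x)\in\R^n,\qquad n=d+K+1.
\]
Each forecast $\fh_t(x)$ is a non-decreasing function of $x^\top u_t$, and is thus itself a monotone single index model. The proofs of Theorems~\ref{thm:fixed} and~\ref{thm:changing} are in Section~\ref{pf:poly}.

\begin{algorithm}[t]
\caption{Online single index forecaster}\label{alg:forecast}
\begin{algorithmic}
\State \textbf{Initialize:} let $M_0$ be the $n\times n$ identity matrix and $S_0=0\in\R^n$.
\For{$t=1,2,\dots$}
\State $\bullet$ Write $M_{t-1}^{-1}S_{t-1}=(\beta_t,u_t)\in\R^{K+1}\times\R^d$.
\State $\bullet$ Forecast $\fh_t(x)=\min\{p\in I:\beta_t^\top\phi(p)\geq x^\top u_t\}$, or $p_K$ if this set is empty.
\State $\bullet$ On receiving $(X_t,Y_t)$, let $z_t=z(X_t,\fh_t(X_t))$ and update
\[
M_t=M_{t-1}+z_tz_t^\top,\qquad S_t=S_{t-1}+\big(\fh_t(X_t)-Y_t\big)z_t .
\]
\EndFor
\end{algorithmic}
\end{algorithm}

\subsection{Proof of Theorem~\ref{thm:upper}}
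The proof uses three lemmas, which are established in Appendix~\ref{app}. The first two are deterministic. They concern an arbitrary forecast $\fh$, which need not be a single index model. We call $f$ \emph{admissible} if $f(x)=g(x^\top u)$ for some $u\in\B$ and $g\in\G$.

The first lemma is the level-set design. It says that an admissible function cannot rise far above the forecast anywhere without disagreeing with it on the design.

\begin{lemma}\label{lem:design}
Let $\cS\subset\B$ be finite and nonempty, and let $\fh:\cS\to[b-W,b]$ with $W>0$. There is a distribution $\pi$ on $\cS$, computable in polynomial time, such that every admissible $f$ satisfies
\[
\max_{x\in\cS}f(x)\leq b+\frac W4+9\rho\sqrt d\,\norm{f-\fh}_\pi .
\]
\end{lemma}

Applying this design at each dyadic distance from the top of the forecast bounds the regret of one round by the forecast error. Define
\[
\Gamma=\frac{324\,\rho^2d\,(2+\log_2\gamma)}{\gamma}.
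\]

\begin{lemma}\label{lem:igw}
Let $\X\subset\B$ be finite and nonempty, let $\fh:\X\to[0,1]$, and let $\gamma\geq1$. There is a distribution $\pi$ on $\X$, computable in polynomial time, such that every admissible $f$ satisfies
\[
\max_{x\in\X}f(x)-\sum_x\pi(x)f(x)\leq\Gamma+\gamma\norm{f-\fh}_\pi^2 .
\]
\end{lemma}

The last lemma removes the forecast. Since $\G$ is convex, uncertainty about the link can be averaged out, and only uncertainty about the index has to be paid for.

\begin{lemma}\label{lem:minimax}
For every finite nonempty $\X\subset\B$, every $q\in\mathcal{Q}$ and every $\gamma\geq1$,
\[
\min_P\ \sup_{u\in\U,\,g\in\G}\Lambda_q(P;u,g)\leq\Gamma+\frac\gamma T .
\]
\end{lemma}

We now combine these results. Fix $u\in\U$ with $\norm{u-u_\star}_2\leq1/(LT)$, so that
\begin{equation}\label{eqn:net}
|g_t(x^\top u)-g_t(x^\top u_\star)|\leq1/T\quad\textnormal{for all }t\textnormal{ and all }x\in\B.
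\end{equation}
Write $G_t$ for the gain in round $t$. By Lemma~\ref{lem:minimax} and \eqref{eqn:net}, the expected regret of round $t$ given $\F_t$ is at most
\[
\frac2T+\Gamma+\frac\gamma T+\gamma\,\E\big[G_t(X_t,g_t(X_t^\top u);u)\mid\F_t\big].
\]
The gain is affine in $\mu$, with slope at most $\log(1/\xi)=H$ in absolute value. Hence \eqref{eqn:noise} and \eqref{eqn:net} give
\[
\E\big[G_t(X_t,g_t(X_t^\top u);u)\mid\F_t\big]\leq\frac HT+\E\big[G_t(X_t,Y_t;u)\mid\F_t\big]\leq\frac HT+\E\Big[\log\frac{q_{t+1}(u)}{q_t(u)}\ \Big|\ \F_t\Big],
\]
where the second step uses the concavity of the logarithm. The log-ratios telescope to at most $\log N\leq H$, and $H\geq1$. Summing over $t$, we obtain
\begin{equation}\label{eqn:total}
R_T\leq2+T\Gamma+3\gamma H .
\end{equation}
If $\rho^2dH>T$, the theorem follows from $R_T\leq T$. Otherwise $\gamma=\rho\sqrt{dT\log_2(T)/H}$ and $\gamma\leq T^{3/2}$, so $2+\log_2\gamma\leq4\log_2T$. The last two terms of~\eqref{eqn:total} are then both at most $C\rho\sqrt{dTH\log T}$. For the second claim, note that $H\leq2d\log(3LT)$. \qed

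\section{Discussion}
We have determined the minimax regret of the monotone single index bandit up to logarithmic factors, in the range $d\gtrsim\log T$. The reason that the link costs so little is visible in Lemma~\ref{lem:design}. To rule out an action whose forecast lies a distance $W$ below the best, it is enough to resolve the link to precision $W/(\rho\sqrt d)$, and the required number of level sets does not grow with $T$.

Some questions remain. The most important is computational: on changing action sets, our $\sqrt T$ algorithm takes time exponential in $d$, and our polynomial-time algorithm has a $T^{2/3}$ rate. We do not know whether this gap is inherent. Our algorithms also use an upper bound on $\rho$, and we have not studied adaptation to it. Finally, the comparison with a known link is a worst-case one. For an unknown but smooth link, it may be possible to move $\rho$ to a lower-order term, as it is for a known self-concordant link.

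\begin{thebibliography}{99}
\small
\bibitem{aps} Y.~Abbasi-Yadkori, D.~P\'al, and C.~Szepesv\'ari. Online-to-confidence-set conversions and application to sparse stochastic bandits. \emph{AISTATS}, 2012.
\bibitem{abelong} N.~Abe and P.~M. Long. Associative reinforcement learning using linear probabilistic concepts. \emph{ICML}, 1999.
\bibitem{auer} P.~Auer, N.~Cesa-Bianchi, Y.~Freund, and R.~E. Schapire. The nonstochastic multiarmed bandit problem. \emph{SIAM Journal on Computing}, 2002.
\bibitem{bls} A.~Bakhtiari, T.~Lattimore, and C.~Szepesv\'ari. Thompson sampling for bandit convex optimisation. \emph{COLT}, 2025.
\bibitem{bmv} A.~Bhaskara, S.~Mahabadi, and A.~Vakilian. Tight bounds for volumetric spanners and applications. \emph{NeurIPS}, 2023.
\bibitem{ccg} N.~Cesa-Bianchi, A.~Conconi, and C.~Gentile. A second-order perceptron algorithm. \emph{SIAM Journal on Computing}, 2005.
\bibitem{dai} R.~Dai, H.~Song, R.~F. Barber, and G.~Raskutti. Convergence guarantee for the sparse monotone single index model. arXiv:2105.07587, 2021.
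\bibitem{dani} V.~Dani, T.~P. Hayes, and S.~M. Kakade. Stochastic linear optimization under bandit feedback. \emph{COLT}, 2008.
\bibitem{dey} D.~Dey, S.~Bhore, and A.~Ghosh. Optimal regret for single index bandits. arXiv:2605.09454, 2026.
\bibitem{fan} K.~Fan. Minimax theorems. \emph{Proceedings of the National Academy of Sciences}, 1953.
\bibitem{faury} L.~Faury, M.~Abeille, C.~Calauz\`enes, and O.~Fercoq. Improved optimistic algorithms for logistic bandits. \emph{ICML}, 2020.
\bibitem{filippi} S.~Filippi, O.~Capp\'e, A.~Garivier, and C.~Szepesv\'ari. Parametric bandits: the generalized linear case. \emph{NeurIPS}, 2010.
\bibitem{dec} D.~J. Foster, S.~M. Kakade, J.~Qian, and A.~Rakhlin. The statistical complexity of interactive decision making. arXiv:2112.13487, 2021.
\bibitem{squarecb} D.~J. Foster and A.~Rakhlin. Beyond UCB: optimal and efficient contextual bandits with regression oracles. \emph{ICML}, 2020.
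\bibitem{greenewald} K.~Greenewald, A.~Tewari, S.~Murphy, and P.~Klasnja. Action centered contextual bandits. \emph{NeurIPS}, 2017.
\bibitem{hazan} E.~Hazan and Z.~Karnin. Volumetric spanners: an efficient exploration basis for learning. \emph{Journal of Machine Learning Research}, 2016.
\bibitem{hty} L.~Hu, K.~Tian, and C.~Yang. Omnipredicting single-index models with multi-index models. arXiv:2411.13083, 2024.
\bibitem{jun} K.-S. Jun, A.~Bhargava, R.~Nowak, and R.~Willett. Scalable generalized linear bandits: online computation and hashing. \emph{NeurIPS}, 2017.
\bibitem{kakade} S.~M. Kakade, A.~T. Kalai, V.~Kanade, and O.~Shamir. Efficient learning of generalized linear and single index models with isotonic regression. \emph{NeurIPS}, 2011.
\bibitem{kalai} A.~T. Kalai and R.~Sastry. The Isotron algorithm: high-dimensional isotonic regression. \emph{COLT}, 2009.
\bibitem{klmz} D.~M. Kane, S.~Lovett, S.~Moran, and J.~Zhang. Active classification with comparison queries. \emph{FOCS}, 2017.
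\bibitem{kang} Y.~Kang et al. Single index bandits: generalized linear contextual bandits with unknown reward functions. arXiv preprint, 2025.
\bibitem{kly} S.~Kim, J.~Lee, and S.-Y. Yun. A jointly efficient and near-optimal algorithm for heteroskedastic generalized linear bandits with adversarial corruptions. arXiv:2602.10971, 2026.
\bibitem{kws} A.~Krishnamurthy, Z.~S. Wu, and V.~Syrgkanis. Semiparametric contextual bandits. \emph{ICML}, 2018.
\bibitem{lattimore} T.~Lattimore. Minimax regret for bandit convex optimisation of ridge functions. arXiv:2106.00444, 2021.
\bibitem{lg} T.~Lattimore and A.~Gy\"orgy. Mirror descent and the information ratio. \emph{COLT}, 2021.
\bibitem{exo} T.~Lattimore and C.~Szepesv\'ari. Exploration by optimisation in partial monitoring. \emph{COLT}, 2020.
\bibitem{lsw} T.~Lattimore, C.~Szepesv\'ari, and G.~Weisz. Learning with good feature representations in bandits and in RL with a generative model. \emph{ICML}, 2020.
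\bibitem{lwz} H.~Liu, C.-Y. Wei, and J.~Zimmert. Decision making in hybrid environments: a model aggregation approach. \emph{COLT}, 2025.
\bibitem{macai} W.~Ma and T.~T. Cai. Nonparametric bandits with single-index rewards: optimality and adaptivity. arXiv:2512.24669.
\bibitem{rh} N.~Rajaraman and Y.~Han. Interactive learning of single-index models via stochastic gradient descent. arXiv:2602.17876, 2026.
\bibitem{rhjr} N.~Rajaraman, Y.~Han, J.~Jiao, and K.~Ramchandran. Statistical complexity and optimal algorithms for nonlinear ridge bandits. \emph{Annals of Statistics}, 2024.
\bibitem{eluder} D.~Russo and B.~Van Roy. Eluder dimension and the sample complexity of optimistic exploration. \emph{NeurIPS}, 2013.
\bibitem{vovk} V.~Vovk, A.~Takemura, and G.~Shafer. Defensive forecasting. \emph{AISTATS}, 2005.
\bibitem{xuzeevi} Y.~Xu and A.~Zeevi. Bayesian design principles for frequentist sequential learning. \emph{ICML}, 2023.
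\bibitem{zhu} Y.~Zhu, D.~J. Foster, J.~Langford, and P.~Mineiro. Contextual bandits with large action spaces: made practical. \emph{ICML}, 2022.
\end{thebibliography}

\appendix
\section{Additional proofs}\label{app}

\subsection{Proof of Lemma~\ref{lem:design}}
We first construct the design. Let $m=\lceil7\rho\sqrt d\rceil\leq8\rho\sqrt d$, and cut $[b-W,b]$ into $m$ intervals of length $W/m$. Their preimages under $\fh$ partition $\cS$ into at most $m$ level sets. Choose a representative in each nonempty level set, and write $r(x)$ for the representative of the level set containing $x$. Then
\begin{equation}\label{eqn:level}
|\fh(x)-\fh(r(x))|\leq W/m\quad\textnormal{for all }x\in\cS.
\end{equation}
Apply Lemma~\ref{lem:spanner} below to the centered actions $\{x-r(x):x\in\cS\}$. This yields $x_1,\dots,x_{3d}\in\cS$ such that
\begin{equation}\label{eqn:span}
\big(u^\top(x-r(x))\big)^2\leq\sum_{i=1}^{3d}\big(u^\top(x_i-r(x_i))\big)^2\quad\textnormal{for all }u\in\R^d,\ x\in\cS .
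\end{equation}
Let $\pi$ be the equal mixture of two distributions: the uniform distribution on the list $x_1,r(x_1),\dots,x_{3d},r(x_{3d})$, counted with repetitions, and the uniform distribution on the representatives.

Now fix an admissible $f(x)=g(x^\top u)$, and write $e=f-\fh$ and $\err=\norm{e}_\pi$. Each entry of the list contributes mass $1/(12d)$ to $\pi$, so
\begin{equation}\label{eqn:list}
\sum_{i=1}^{3d}\big(e(x_i)^2+e(r(x_i))^2\big)\leq12d\,\err^2 .
\end{equation}
Every point in the support of $\pi$ has mass at least $\min\{\frac1{12d},\frac1{2m}\}\geq\frac1{16\rho^2d}$, so $|e|\leq4\rho\sqrt d\,\err$ on the support. Let $v_0$ be the largest value of $x^\top u$ over the support. Then
\begin{equation}\label{eqn:support}
g(v_0)\leq b+4\rho\sqrt d\,\err .
\end{equation}

Let $x_\star$ maximize $x^\top u$ over $\cS$, and let $v_\star=x_\star^\top u$, so that $\max_{\cS}f=g(v_\star)$. If $v_\star=v_0$, we are done by~\eqref{eqn:support}. Otherwise define
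\[
\sigma=\frac{g(v_\star)-g(v_0)}{v_\star-v_0}\geq0 .
\]
The points $x_i$ and $r(x_i)$ have index at most $v_0$, so \eqref{eqn:slope} gives
\begin{equation}\label{eqn:termwise}
\sigma\,\big|u^\top(x_i-r(x_i))\big|\leq\rho\,\big|f(x_i)-f(r(x_i))\big|\leq\rho\Big(|e(x_i)|+|e(r(x_i))|+\frac Wm\Big),
\end{equation}
where the last step uses~\eqref{eqn:level}. The point $r(x_\star)$ is also in the support, so $v_\star-v_0\leq u^\top(x_\star-r(x_\star))$. Applying \eqref{eqn:span}, \eqref{eqn:termwise} and \eqref{eqn:list} in turn,
\begin{align*}
g(v_\star)-g(v_0)&\leq\sigma\,u^\top(x_\star-r(x_\star))\leq\sigma\Big(\sum_{i=1}^{3d}\big(u^\top(x_i-r(x_i))\big)^2\Big)^{1/2}\\
&\leq\rho\Big(\sqrt{24d}\,\err+\sqrt{3d}\,\frac Wm\Big)\leq5\rho\sqrt d\,\err+\frac W4 .
\end{align*}
Adding~\eqref{eqn:support} completes the proof. \qed

\subsubsection{Supporting lemma}
The following fact is known \cite{hazan,bmv}. We include the local search proof of \cite{bmv} for completeness.

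\begin{lemma}\label{lem:spanner}
For any finite nonempty $\mathcal{Z}\subset\R^n$, one can find in polynomial time $z_1,\dots,z_{3n}\in\mathcal{Z}$, not necessarily distinct, such that $(w^\top z)^2\leq\sum_{i}(w^\top z_i)^2$ for all $w\in\R^n$ and $z\in\mathcal{Z}$.
\end{lemma}
\begin{proof}
By restricting to the span of $\mathcal{Z}$ and padding the list afterwards, we may assume that $\mathcal{Z}$ spans $\R^n$. Choose a basis from $\mathcal{Z}$ greedily, each time taking a vector farthest from the span of those already chosen. Use the Gram--Schmidt vectors of this basis, without normalization, as coordinate axes. In these coordinates $\mathcal{Z}\subset[-1,1]^n$, and the chosen basis has determinant $1$. Start from the list that contains each basis vector three times, and write $M=\sum_iz_iz_i^\top$, so that $\det M=3^n$.

Suppose some $z\in\mathcal{Z}$ has $z^\top M^{-1}z>1$. Since $\sum_iz_i^\top M^{-1}z_i=n$, some $i$ has $z_i^\top M^{-1}z_i\leq1/3$. Replacing $z_i$ by $z$ multiplies $\det M$ by
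\[
(1+z^\top M^{-1}z)(1-z_i^\top M^{-1}z_i)+(z^\top M^{-1}z_i)^2\geq4/3 .
\]
We always have $\det M\leq(\textnormal{tr}(M)/n)^n\leq(3n)^n$, so there are $\mathcal{O}(n\log n)$ replacements. At the end, $z^\top M^{-1}z\leq1$ for all $z\in\mathcal{Z}$, and the Cauchy--Schwarz inequality gives $(w^\top z)^2\leq w^\top Mw$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:igw}}
Let $\fh^*=\max_{\X}\fh$ and $D=324\rho^2d/\gamma$. Partition $\X$ into the shells
\[
\cS_0=\{x:\fh^*-\fh(x)\leq D\},\qquad\cS_j=\{x:W_j<\fh^*-\fh(x)\leq2W_j\},
\]
where $W_j=2^{j-1}D$ for $j\geq1$. Since $D\geq2/\gamma$ and $\fh$ takes values in $[0,1]$, at most $\log_2\gamma$ of the shells with $j\geq1$ are nonempty. Let $\pi_j$ be the design from Lemma~\ref{lem:design} for a nonempty shell $\cS_j$. We use $(b,W)=(\fh^*,D)$ for $j=0$, and $(b,W)=(\fh^*-W_j,W_j)$ for $j\geq1$. Give weight $\lambda_j=2^{-j-1}$ to each nonempty shell with $j\geq1$, give the remaining weight $\lambda_0\geq1/2$ to $\cS_0$, and let $\pi=\sum_j\lambda_j\pi_j$.

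Fix an admissible $f$. Write $\err=\norm{f-\fh}_\pi$ and $\err_j=\norm{f-\fh}_{\pi_j}$, so that $\lambda_j\err_j^2\leq\err^2$. By the AM--GM inequality,
\[
9\rho\sqrt d\,\err_j\leq\frac{\gamma\lambda_j}{2}\err_j^2+\frac{81\rho^2d}{2\gamma\lambda_j}\leq\frac\gamma2\err^2+\frac{D}{8\lambda_j}.
\]
The last term is at most $D/4$ for $j=0$, and equals $W_j/2$ for $j\geq1$. Lemma~\ref{lem:design} therefore gives
\[
\max_{\cS_0}f\leq\fh^*+\frac D2+\frac\gamma2\err^2,\qquad\max_{\cS_j}f\leq\fh^*-\frac{W_j}4+\frac\gamma2\err^2\quad(j\geq1).
\]
In all cases, $\max_\X f-\fh^*\leq\frac D2+\frac\gamma2\err^2$. Next, since $\lambda_j\cdot2W_j=D/2$ for $j\geq1$,
\[
\fh^*-\sum_x\pi(x)\fh(x)\leq D+\frac D2\log_2\gamma .
\]
Finally, $\sum_x\pi(x)(\fh(x)-f(x))\leq\err\leq\frac\gamma2\err^2+\frac1{2\gamma}$, and $\frac1{2\gamma}\leq\frac D2$. The three bounds add up to at most $D(2+\log_2\gamma)+\gamma\err^2=\Gamma+\gamma\err^2$. \qed

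\subsection{Proof of Lemma~\ref{lem:minimax}}\label{pf:minimax}
Parametrize a plan by $\pi$ and $\omega^y(x,u)=\pi(x)q^{x,y}(u)$. These variables range over the compact polytope on which $\pi$ is a distribution, $\omega^y(x,u)\geq\xi\pi(x)$, and $\sum_u\omega^y(x,u)=\pi(x)$. The values of $q^{x,y}$ are irrelevant when $\pi(x)=0$.

For fixed $(u,g)$, the function $\Lambda_q$ is an affine function plus a nonnegative combination of the terms $\pi(x)\log\big(\pi(x)/\omega^y(x,u)\big)$, each taken to be $0$ when $\pi(x)=0$. These terms are jointly convex. They are continuous on the polytope, because the ratio lies in $[1,1/\xi]$.

We use the following minimax theorem \cite{fan}: if $A$ is a compact convex subset of a Euclidean space, $B$ is a convex set, and $F:A\times B\to\R$ is convex and continuous in its first argument and affine in its second, then $\min_A\sup_BF=\sup_B\min_AF$. Take $B$ to be the set of finitely supported distributions $\nu$ on $\U\times\G$. It is then enough to find, for each such $\nu$, a plan $P$ with
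\begin{equation}\label{eqn:bayes}
\E_{(u,g)\sim\nu}\,\Lambda_q(P;u,g)\leq\Gamma+\gamma/T .
\end{equation}

Write $\nu(u)$ for the marginal of $u$. For $u$ in its support, let $g_u=\E_\nu[g\mid u]$. Since $\G$ is convex, $g_u\in\G$, and so $f_u(x)=g_u(x^\top u)$ is admissible. A maximizer of $x^\top u$ maximizes $g(x^\top u)$ for every $g\in\G$, so $\Lambda_q(P;u,g)$ is affine in $g$. The left side of~\eqref{eqn:bayes} thus equals $\sum_u\nu(u)\Lambda_q(P;u,g_u)$.

Let $\fh=\sum_u\nu(u)f_u$, and take $\pi$ from Lemma~\ref{lem:igw} for this forecast. Define the posteriors
\[
\nu^{x,1}(u)=\frac{\nu(u)f_u(x)}{\fh(x)},\qquad\nu^{x,0}(u)=\frac{\nu(u)(1-f_u(x))}{1-\fh(x)} .
\]
If a denominator vanishes, the corresponding outcome has zero weight below, and we use $\nu$ instead. Set $q^{x,y}(u)=(1-N\xi)\,\nu^{x,y}(u)+\xi$, which defines an element of $\mathcal{Q}$. For each $x$,
\begin{align*}
\sum_u\nu(u)\,G(x,f_u(x);u)&\geq\log(1-N\xi)+\sum_u\nu(u)\log\frac{\nu(u)}{q(u)}\\
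&\qquad+\sum_u\nu(u)\,\KL\big(\textnormal{Ber}(f_u(x))\,\big\|\,\textnormal{Ber}(\fh(x))\big)\\
&\geq-\frac1T+2\sum_u\nu(u)\big(f_u(x)-\fh(x)\big)^2 .
\end{align*}
The last step uses $N\xi=1/(2T)$, the nonnegativity of relative entropy, and Pinsker's inequality. Combining this with Lemma~\ref{lem:igw},
\[
\sum_u\nu(u)\Lambda_q(P;u,g_u)\leq\Gamma+\frac\gamma T+(\gamma-2\gamma)\sum_u\nu(u)\norm{f_u-\fh}_\pi^2\leq\Gamma+\frac\gamma T,
\]
which proves~\eqref{eqn:bayes}. \qed

\subsection{Proof of Theorem~\ref{thm:lower}}\label{pf:lower}
Let $\Delta=\min\{1/4,\ \rho d/(40\sqrt T)\}$ and $\kappa=\Delta/\rho$, and define
\[
g_0(v)=\tfrac12+\kappa v,\qquad g(v)=g_0(v)+(\Delta-\kappa)\big(v-\tfrac12\big)_+ .
\]
Both links take values in $[1/4,3/4]$, and the slopes of $g$ lie in $[\kappa,\rho\kappa]$. Draw $u_\star$ uniformly from $\{\pm d^{-1/2}\}^d$. Let $Z=(X_1,Y_1,\dots,X_T,Y_T)$, and let $E$ be the event that $X_t^\top u_\star>1/2$ for some $t\leq T$.

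Outside $E$, each round costs at least $g(1)-g(1/2)=\Delta/2$ under the link $g$. The two links agree on $[-1,1/2]$, so the probability of $E^c$ is the same under $g$ and under $g_0$. It is therefore enough to show that $\PP(E)\leq1/2$ under $g_0$, since the average regret under $g$ is then at least $T\Delta/4$.

Work under $g_0$. The coordinates of $u_\star$ are independent, so the mutual information satisfies
\[
I(u_\star;Z)\leq\sum_{i=1}^dI\big(u_{\star,i};Z\mid u_{\star,-i}\big).
\]
Each term is at most the largest relative entropy between the laws of $Z$ under two vectors that differ in one coordinate. Such a change moves every mean by $2\kappa/d$. Also $\KL(\textnormal{Ber}(p)\|\textnormal{Ber}(p'))\leq\frac{16}3(p-p')^2$ for $p'\in[1/4,3/4]$. By the chain rule, and because $\kappa\leq d/(40\sqrt T)$,
\[
I(u_\star;Z)\leq d\cdot T\cdot\frac{16}3\cdot\frac{4\kappa^2}{d^2}\leq\frac d{64}.
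\]
If $u_\star$ and $Z$ were independent, Hoeffding's inequality and a union bound would give $E$ probability at most $Te^{-d/8}\leq e^{-d/16}$. The data processing inequality therefore yields
\[
\PP(E)\cdot\frac d{16}\leq I(u_\star;Z)+\log2\leq\frac d{32},
\]
where we used $d\geq64\log T\geq64\log2$. Hence $\PP(E)\leq1/2$. \qed

\subsection{Proofs for the polynomial-time algorithms}\label{pf:poly}
Write $f(x)=g_\star(x^\top u_\star)$. Both theorems use the following guarantee for Algorithm~\ref{alg:forecast}. Its proof rests on an online counterpart of~\eqref{eqn:dai}.

\begin{lemma}\label{lem:forecast}
Assume \eqref{eqn:noise} and \eqref{eqn:fixedlink}. Run Algorithm~\ref{alg:forecast} for $\tau$ rounds, with the actions chosen by any rule from among those with $f(x)\in I$. Let $V=n(1+\log(1+\tau))+\tau h^2$. There is a fixed vector $w\in\R^n$ such that
\begin{equation}\label{eqn:lift}
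|p-f(x)|\leq h+\rho\kappa\,|w^\top z(x,p)|\quad\textnormal{whenever } p\in I\textnormal{ and }f(x)\in I,
\end{equation}
and
\begin{equation}\label{eqn:forecast}
\E\sum_{t=1}^\tau(w^\top z_t)^2\leq\frac{2V}{\kappa^2},\qquad\E\sum_{t=1}^\tau\big(\fh_t(X_t)-f(X_t)\big)^2\leq6\rho V .
\end{equation}
\end{lemma}

\subsubsection{Proof of Lemma~\ref{lem:forecast}}
Since $g_\star$ maps $[-1,1]$ into $[0,1]$, we have $\kappa\leq1/2$. Extend $g_\star$ to $\R$ with slope $\kappa$, so that $|g_\star^{-1}|\leq2/\kappa$ on $[0,1]$. Define
\[
w=\big(g_\star^{-1}(p_0),\dots,g_\star^{-1}(p_K),u_\star\big),\qquad\textnormal{so that }\norm{w}_2^2\leq4n/\kappa^2 .
\]
Let $\psi$ be the piecewise linear interpolant of $g_\star^{-1}$ at the knots. Its slopes lie in $[1/(\rho\kappa),1/\kappa]$, and $w^\top z(x,p)=\psi(p)-x^\top u_\star$.

If $f(x)\in I$, the cell containing $f(x)$ also contains a point $\tilde f(x)$ with $\psi(\tilde f(x))=x^\top u_\star$. Thus $|\tilde f(x)-f(x)|\leq h$, and $w^\top z(x,p)=\psi(p)-\psi(\tilde f(x))$. This proves~\eqref{eqn:lift}.

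Now write $\hat p_t=\fh_t(X_t)$, $\Delta_t=w^\top z_t$, $e_t=\hat p_t-\tilde f(X_t)$ and $Q_t=e_t\Delta_t$. By the slope bounds on $\psi$,
\begin{equation}\label{eqn:Q}
Q_t\geq\kappa\Delta_t^2,\qquad Q_t\geq e_t^2/(\rho\kappa).
\end{equation}
Using $h|\Delta_t|\leq\frac\kappa4\Delta_t^2+\frac{h^2}\kappa$, we get $(\hat p_t-f(X_t))\Delta_t\geq\frac34Q_t-\frac{h^2}\kappa$. By~\eqref{eqn:noise}, it follows that
\begin{equation}\label{eqn:aligned}
\E[w^\top S_\tau]\geq\frac34\,\E\sum_{t=1}^\tau Q_t-\frac{\tau h^2}\kappa .
\end{equation}

Next we show that $S_\tau$ is small. Let $\Phi_t=S_t^\top M_t^{-1}S_t$, and let
\[
\chi_t=z_t^\top M_{t-1}^{-1}S_{t-1}=\beta_t^\top\phi(\hat p_t)-X_t^\top u_t .
\]
By the definition of the forecast and the continuity of $\phi$, one of three cases holds: $\chi_t=0$; or $\hat p_t=p_0$ and $\chi_t>0$; or $\hat p_t=p_K$ and $\chi_t<0$. In each case $(\hat p_t-f(X_t))\chi_t\leq0$. The Sherman--Morrison formula and $|\hat p_t-Y_t|\leq1$ give
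\[
\Phi_t\leq\Phi_{t-1}+\frac{2(\hat p_t-Y_t)\chi_t}{1+z_t^\top M_{t-1}^{-1}z_t}+z_t^\top M_t^{-1}z_t .
\]
The middle term has nonpositive mean given $\F_t$ and $X_t$. The last term equals $1-\det M_{t-1}/\det M_t$, which is at most $\log(\det M_t/\det M_{t-1})$. Since $\norm{z_t}_2^2\leq2\leq n$, we conclude that
\[
\E\,\Phi_\tau\leq\E\log\det M_\tau\leq n\log(1+\tau).
\]

Finally, by the Cauchy--Schwarz and AM--GM inequalities and~\eqref{eqn:Q},
\[
w^\top S_\tau\leq\frac\kappa4\,w^\top M_\tau w+\frac{\Phi_\tau}\kappa\leq\frac n\kappa+\frac14\sum_{t=1}^\tau Q_t+\frac{\Phi_\tau}\kappa .
\]
Comparing with~\eqref{eqn:aligned} gives $\E\sum_tQ_t\leq2V/\kappa$. Both parts of~\eqref{eqn:forecast} now follow from~\eqref{eqn:Q}, where for the second we use $(\hat p_t-f(X_t))^2\leq2e_t^2+2h^2$. \qed

\subsubsection{Proof of Theorem~\ref{thm:fixed}}
The algorithm works in phases, with $W=1,\frac12,\frac14,\dots$. A phase begins with an active set $\cS$ and an interval $I\subseteq[0,1]$ of length $W$. We maintain the invariant that $\cS$ contains an optimal action and $f(\cS)\subseteq I$. Initially $\cS=\X$ and $I=[0,1]$. Set
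\[
K=d+\lceil(320\rho)^2\rceil,\qquad\tau=\big\lceil10^5\rho^2n^2\log(T)/W^2\big\rceil,
\]
and note that $n\leq2K$.

A \emph{run} lasts $\tau$ rounds and uses a fresh copy of Algorithm~\ref{alg:forecast} on $I$. In its $t$-th round, apply Lemma~\ref{lem:spanner} to $\{z(x,\fh_t(x)):x\in\cS\}$, and play an action chosen uniformly from the resulting list of $3n$ actions. The run outputs $\bar f=\frac1\tau\sum_t\fh_t$. By~\eqref{eqn:lift} and Lemma~\ref{lem:spanner},
\[
\max_{\cS}|\fh_t-f|\leq h+\rho\kappa\sqrt{3n\,\E[(w^\top z_t)^2\mid\F_t]}.
\]
We only need to analyze runs that finish before the horizon, so we may assume $\tau\leq T$, and then $1+\log(1+\tau)\leq4\log T$. By Jensen's inequality and~\eqref{eqn:forecast},
\[
\E\max_{\cS}|\bar f-f|\leq h+\rho\sqrt{\frac{6nV}\tau}\leq h\big(1+\rho\sqrt{6n}\big)+\rho n\sqrt{\frac{24\log T}\tau}.
\]
The first term on the right is at most $5\rho W/\sqrt K\leq W/64$, and the second is at most $W/64$ by the choice of $\tau$. By Markov's inequality, a run has error at most $W/8$ with probability at least $3/4$, conditionally on all earlier rounds.

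A phase consists of $\lceil16\log T\rceil$ runs. Let $f^{\textnormal{med}}$ be the pointwise median of their outputs. By Hoeffding's inequality, more than half of the runs succeed with probability at least $1-T^{-2}$, and then $\max_\cS|f^{\textnormal{med}}-f|\leq W/8$.

Let $b=\max_\cS f^{\textnormal{med}}$, and keep the actions with $f^{\textnormal{med}}(x)\geq b-W/4$. When the median is accurate, an optimal action is kept, and every kept action has its mean in $[b-3W/8,\,b+W/8]$. The next phase uses this interval, which has length $W/2$, translated into $[0,1]$ if necessary. The invariant is preserved.

There are at most $T$ phases, so failures contribute at most $T\cdot T\cdot T^{-2}=1$ to the regret. Without failures, a phase costs at most $W$ per round and lasts at most $A^2/W^2$ rounds, where $A=C\rho(d+\rho^2)\log T$. The phases with $W\leq A/\sqrt T$ cost at most $A\sqrt T$ in total. The others cost at most $\sum_WA^2/W\leq2A\sqrt T$. Each round takes polynomial time, since a forecast is found by scanning the $K$ cells. \qed

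\subsubsection{Proof of Theorem~\ref{thm:changing}}
We may assume $\rho\leq T$, as the bound is trivial otherwise. Run Algorithm~\ref{alg:forecast} with $I=[0,1]$ and $K=\lceil T^{1/3}\rceil$. In round $t$, draw $X_t$ from the distribution that Lemma~\ref{lem:igw} assigns to the forecast $\fh_t$ on $\X_t$. By Lemmas~\ref{lem:igw} and~\ref{lem:forecast}, with $\tau=T$,
\[
R_T\leq T\Gamma+\gamma\,\E\sum_{t=1}^T\big(\fh_t(X_t)-f(X_t)\big)^2\leq T\Gamma+6\gamma\rho V,
\]
where $V\leq C(d+T^{1/3})\log T$. Choose $\gamma=\sqrt{2\rho dT/(d+T^{1/3})}$, which lies in $[1,\sqrt2\,T]$. Both terms are then at most $C\rho^{3/2}\sqrt{dT(d+T^{1/3})}\,\log T$, as required. \qed

\end{document}
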